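\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\wt}{\widetilde}
\newcommand{\mob}{\boldsymbol{\mu}}

\title[Norm convergence for commuting multiplicative actions]
{A short proof of norm convergence for commuting multiplicative actions}
\author{Claude}
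\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charamaras, Koutsogiannis and Tsinas
that the averages
$$\frac1N\sum_{n=1}^N S_{1,n}F_1\cdot\ldots\cdot S_{\ell,n}F_\ell$$
converge in norm for commuting finitely generated multiplicative actions.

A pigeonhole argument on the primes turns these averages into averages over
$\Z^m$ with asymptotically invariant weights, and a direct induction on $\ell$
shows that all such averages converge. Apart from basic measure theory and
functional analysis, the only result we quote in the proof is the prime number
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Furstenberg's proof of Szemer\'edi's theorem \cite{Furstenberg} raised the
question of whether the averages
\begin{equation}\label{eq_additive}
\frac1N\sum_{n=1}^N T_1^nF_1\cdot\ldots\cdot T_\ell^nF_\ell
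\end{equation}
converge in norm when $T_1,\ldots,T_\ell$ are commuting measure-preserving
maps. Host and Kra \cite{HK}, and then Ziegler \cite{Ziegler}, answered it for
powers of one map, and Tao \cite{Tao} answered it in general. Ergodic proofs of
Tao's theorem were found by Austin \cite{Austin}, who also treated
$\Z^m$-actions and arbitrary F\o lner sequences, and by Host \cite{Host}.
Walsh \cite{Walsh} then extended the theorem to polynomial sequences in
nilpotent groups. His argument was adapted to F\o lner averages by
Zorin-Kranich \cite{ZK} and recast in terms of couplings by Austin
\cite{Austin-couplings}.

\subsection{Multiple ergodic averages in the multiplicative setting}

A \emph{multiplicative action} on a probability space $(X,\X,\mu)$ is a family
$S=(S_n)_{n\in\N}$ of measure-preserving maps, not necessarily invertible, with
$S_{nn'}=S_n\circ S_{n'}$ for all $n,n'\in\N$. It is \emph{finitely generated}
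if only finitely many different maps $S_p$ occur as $p$ runs over the primes.
Actions $S_1,\ldots,S_\ell$ \emph{commute} if all the maps $S_{i,n}$ commute
with one another.

For a single finitely generated action, Charamaras \cite{Charamaras} proved
that the averages $\frac1N\sum_{n\le N}S_nF$ converge in $L^2(\mu)$. This
already includes Wirsing's mean value theorem \cite{Wirsing} for completely
multiplicative functions with values $\pm1$. The following extension was
conjectured by Frantzikinakis and proved by Charamaras, Koutsogiannis and
Tsinas.

\begin{Theorem}[{\cite[Theorem 1.1]{CKT}}]\label{thm_main}
Let $S_1,\ldots,S_\ell$ be commuting finitely generated multiplicative actions
on a probability space $(X,\X,\mu)$, and let
$F_1,\ldots,F_\ell\in L^\infty(\mu)$. Then the averages
\begin{equation}\label{eq_main}
\frac1N\sum_{n=1}^N S_{1,n}F_1\cdot\ldots\cdot S_{\ell,n}F_\ell
\end{equation}
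converge in $L^2(\mu)$ as $N\to\infty$.
\end{Theorem}

The proof in \cite{CKT}, which is the only one we know of, starts from a
Poisson approximation theorem of Tenenbaum \cite{Tenenbaum}. From it the
authors derive a variant of K\'atai's criterion, and hence box seminorm
estimates. They then pass repeatedly to magic extensions, following an
induction on a three-parameter complexity that ends at the theorem of
\cite{Charamaras}. The proof below uses none of these tools, and it does not
assume the convergence of \eqref{eq_additive} or the mean ergodic theorem.

\subsection{Overview of the proof}

We sort the primes into finitely many classes according to the tuple
$(S_{1,p},\ldots,S_{\ell,p})$. Classes whose reciprocal sum converges are
removed by M\"obius inversion. If $m$ classes remain, then \eqref{eq_main}
takes the form
$$\sum_{g\in\Z^m}\nu_N(g)\,T_1^gF_1\cdot\ldots\cdot T_\ell^gF_\ell,$$
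where the $T_i$ are commuting $\Z^m$-actions and $\nu_N$ is the distribution,
for $n\le N$, of the vector that counts the prime factors of $n$ in each class.
The arithmetic and the dynamics can now be treated separately.

\smallskip
i) \emph{The measures $\nu_N$ are asymptotically translation invariant}
(Proposition~\ref{prop_invariance}). By Tur\'an's inequality, $\nu_N$ is close
to an average of translates of the measures $\nu_{N/p}$, so we only have to
show that $\nu_N$ varies slowly with $N$. Let $p_k$ be the $k$-th prime. Among
$p_{Qk},p_{(Q+1)k},\ldots,p_{(Q+J)k}$, two primes must belong to the same class
when $J$ is the number of classes. Exchanging one for the other changes the
scale by a factor close to $1$ and leaves the counting vector as it was. This
gives the slow variation.

\smallskip
ii) \emph{Averages with asymptotically invariant weights converge}
(Theorem~\ref{thm_weighted}). Otherwise, the dual functions attached to
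differences of these averages have a nonzero weak limit. The case of $\ell-1$
actions, applied in one self-joining of the system, shows that this limit is
orthogonal to itself.

\smallskip
Both steps build on earlier ideas. Step i) is a variant of the method of
Bergelson and Richter \cite{BR}, who compare two sets of multipliers of
matching sizes through Tur\'an's inequality, and who apply this to finitely
generated actions in their Theorem~B. When there is one class,
Proposition~\ref{prop_invariance} appears in Richter's paper \cite{Richter}.
The use of shift invariant weights for averages along $\Omega(n)$ is described
in \cite[Section 1.1]{BR}, where it is credited to Kanigowski and
Radziwi\l\l. Slow variation is also the basis of Hildebrand's proof of
Wirsing's theorem \cite{Hildebrand}. Our Lemma~\ref{lem_slow} is essentially
\cite[Lemma 3.2]{CKT} with an elementary proof, and
Proposition~\ref{prop_invariance} could alternatively be deduced from the
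Poisson approximation used there.

The statement in step ii) is a reformulation of the theorem of Tao and Austin,
and we claim no novelty for it. The change of variables in the dual function is
Walsh's \cite{Walsh}, and the passage to a limiting coupling is Austin's
\cite{Austin-couplings}. Our proof is a shortened form of the latter argument
for commuting actions. Working with signed weights lets us dispense with
conditional expectations and characteristic subspaces.

\subsection{Open problems}

Several questions are posed in \cite[Section 1.4]{CKT}. The first asks for
Theorem~\ref{thm_main} when the actions only generate a nilpotent group. Since
step i) involves no dynamics, it can be combined with \cite{ZK} to answer this
question; see Remark~\ref{rem_nilpotent}. We do not address the others.

\subsection{Notation}

We write $\P$ for the set of primes, $\N_0=\N\cup\{0\}$, $[K]=\{1,\ldots,K\}$
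and $TF=F\circ T$. The symbol $\E$ denotes the average over a finite set, and
$\mob$ is the M\"obius function. For $\CP\subseteq\P$ we put
$H(\CP)=\sum_{p\in\CP}1/p$. Following \cite{CKT}, we call $\CP$ \emph{large} if
$H(\CP)=\infty$ and \emph{thin} if $H(\CP)<\infty$.

The norm of $\ell^1(\Z^m)$ is written $\|\cdot\|$. We let $\delta_g$ be the
unit mass at $g$, and we define $\tau_vc(g)=c(g-v)$, so that
$\tau_v\delta_g=\delta_{g+v}$. A sequence $(c_k)$ in $\ell^1(\Z^m)$ is
\emph{asymptotically invariant} if $\|\tau_vc_k-c_k\|\to0$ for every
$v\in\Z^m$. By the triangle inequality, it is enough to check this for the
standard basis vectors $e_1,\ldots,e_m$.

\section{Background}

\subsection{Topological models}

We begin with a standard reduction.

\begin{Lemma}\label{lem_model}
It suffices to prove Theorem~\ref{thm_main} when $X$ is a compact metric space,
$\mu$ is a Borel measure, the $S_{i,n}$ are homeomorphisms, and the $F_i$ are
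continuous functions with values in $[-1,1]$.
\end{Lemma}

\begin{proof}
By multilinearity, we may assume that the $F_i$ take values in $[-1,1]$. Let
$R_1,\ldots,R_s$ be the distinct maps among the $S_{i,p}$, and write
$R^v=R_1^{v_1}\cdots R_s^{v_s}$. The process
$(R^vF_1,\ldots,R^vF_\ell)_{v\in\N_0^s}$ is stationary. By Kolmogorov's
extension theorem, its law extends to a shift invariant probability measure on
$([-1,1]^\ell)^{\Z^s}$. On this space, let $F_i'$ be the $i$-th entry of the
coordinate at the origin. Let $S'_{i,p}$ be the shift in the $j$-th direction
when $S_{i,p}=R_j$, and define $S'_{i,n}$ by multiplicativity. The families
$(S_{i,n}F_i)_{i,n}$ and $(S'_{i,n}F'_i)_{i,n}$ have the same joint law. Hence
the averages \eqref{eq_main} are Cauchy in $L^2$ for one family if and only if
they are for the other.
\end{proof}

\subsection{Characterization of finitely generated multiplicative actions}
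\label{sec_classes}

Let $S_1,\ldots,S_\ell$ be invertible finitely generated actions. We describe
them in the same way as \cite{Frantzikinakis,CKT}. Put two primes $p,q$ in the
same class if $S_{i,p}=S_{i,q}$ for all $i\in[\ell]$. There are finitely many
classes. Let $\CP_1,\ldots,\CP_m$ be the large ones, and let $\CP_0$ be the
union of the others, which is thin. Let $a\colon\N\to\Z^m$ be the completely
additive function with
$$a(p)=e_j\quad(p\in\CP_j,\ j\in[m]),\qquad a(p)=0\quad(p\in\CP_0).$$
Choose $q_j\in\CP_j$ for each $j\in[m]$, and define $\Z^m$-actions by
$T_i^g=S_{i,q_1}^{g_1}\cdots S_{i,q_m}^{g_m}$. These commute if the $S_i$ do.
If $n^*$ denotes the largest divisor of $n$ with no prime factor in $\CP_0$,
then
\begin{equation}\label{eq_representation}
S_{i,n^*}=T_i^{a(n)}\qquad(i\in[\ell],\ n\in\N).
\end{equation}

\subsection{Background on number theory}

We use the prime number theorem in the form $p_k\sim k\log k$, where $p_k$ is
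the $k$-th prime \cite[Theorem 8]{HW}. It implies that $\P$ is large, and that
\begin{equation}\label{eq_pnt}
\lim_{k\to\infty}p_{rk}/p_k=r\qquad\text{for every }r\in\N.
\end{equation}
An input of this strength is natural, since Theorem~\ref{thm_main} implies that
the Liouville function has a mean value.

We also need the simplest case of Tur\'an's inequality \cite{Turan}. Let
$B\subseteq\P$ be finite and nonempty, and let $\omega_B(n)$ be the number of
primes in $B$ that divide $n$. Over a full period, the events $p\mid n$ for
$p\in B$ are independent and have probabilities $1/p$. So $\omega_B$ has mean
$H(B)$ and variance at most $H(B)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_turan}
\lim_{x\to\infty}\frac1x\sum_{n\le x}\Big|1-\frac{\omega_B(n)}{H(B)}\Big|
\le H(B)^{-1/2}.
\end{equation}

\section{Preparatory lemmas}

\subsection{Asymptotic invariance for additive functions}

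In this subsection, $a\colon\N\to\Z^m$ is any completely additive function for
which $a(\P)$ is finite. For real $x>0$ we set
$$\nu_x=\frac1x\sum_{n\le x}\delta_{a(n)}\in\ell^1(\Z^m).$$
Thus $\|\nu_x\|\le1$, and $\nu_N$ is a probability measure when $N\in\N$.

\begin{Proposition}\label{prop_invariance}
If $v\in\Z^m$ and the set $\{p\in\P: a(p)=v\}$ is large, then
$\|\tau_v\nu_x-\nu_x\|\to0$ as $x\to\infty$.
\end{Proposition}

We deduce this from the following slow variation property.

\begin{Lemma}\label{lem_slow}
For every $y>0$, we have $\|\nu_{yx}-\nu_x\|\to0$ as $x\to\infty$.
\end{Lemma}

Both proofs use the same consequence of \eqref{eq_turan}. For a finite nonempty
set $B\subseteq\P$, the weights $w_B(p)=1/(pH(B))$, $p\in B$, have sum $1$.
Complete additivity gives
$$\frac1x\sum_{n\le x}\frac{\omega_B(n)}{H(B)}\,\delta_{a(n)}
=\frac1{xH(B)}\sum_{p\in B}\sum_{n\le x/p}\delta_{a(p)+a(n)}
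=\sum_{p\in B}w_B(p)\,\tau_{a(p)}\nu_{x/p},$$
and therefore
\begin{equation}\label{eq_dilates}
\limsup_{x\to\infty}\Big\|\nu_x-\sum_{p\in B}w_B(p)\,\tau_{a(p)}\nu_{x/p}\Big\|
\le H(B)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_invariance} assuming
Lemma~\ref{lem_slow}]
Take $B\subseteq\{p\in\P: a(p)=v\}$ in \eqref{eq_dilates}. By
Lemma~\ref{lem_slow}, each $\nu_{x/p}$ may be replaced by $\nu_x$. This gives
$\limsup_{x\to\infty}\|\nu_x-\tau_v\nu_x\|\le H(B)^{-1/2}$, and $H(B)$ can be
made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_slow}]
Let $\Delta(y)=\limsup_{x\to\infty}\|\nu_{yx}-\nu_x\|$. For $0<x\le x'$, the
definition of $\nu_x$ gives $\|\nu_{x'}-\nu_x\|\le2(1-x/x')+1/x'$. Together
with the triangle inequality, this shows that
\begin{equation}\label{eq_Delta}
\Delta(1/y)=\Delta(y),\qquad \Delta(yz)\le\Delta(y)+\Delta(z),\qquad
\Delta(y)\le2|\log y|.
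\end{equation}
Suppose that $\Delta(t)=0$ for some $t>1$. Every $y>0$ equals $t^jz$ with
$j\in\Z$ and $1\le z<t$, so $\Delta(y)\le2\log t$. It therefore suffices to
find zeros $t>1$ of $\Delta$ arbitrarily close to $1$.

Let $J=|a(\P)|$ and fix $Q\in\N$. For every $k$, the function $a$ takes the
same value at two of the $J+1$ primes
$$p_{Qk},\ p_{(Q+1)k},\ \ldots,\ p_{(Q+J)k}.$$
As $\sum_k1/p_k=\infty$, there are integers $Q\le r<s\le Q+J$ such that the set
$K=\{k\in\N: a(p_{rk})=a(p_{sk})\}$ satisfies $\sum_{k\in K}1/p_k=\infty$. Put
$t=s/r$, so that $1<t\le1+J/Q$. Since $Q$ is arbitrary, we are done once we
show that $\Delta(t)=0$.

Let $\CP=\{p_{rk}: k\in K\}$, and for $p=p_{rk}\in\CP$ write $p'=p_{sk}$. The
map $p\mapsto p'$ is injective and $a(p')=a(p)$. By \eqref{eq_pnt}, both $\CP$
and its image are large, and $p'/p\to t$ as $p\to\infty$ in $\CP$. Given
$\e>0$, we can thus choose a finite set $B\subseteq\CP$, with image $B'$, such
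that
$$H(B)\ge\e^{-2},\qquad H(B')\ge\e^{-2},\qquad
e^{-\e}\le\frac{p'}{tp}\le e^{\e}\quad\text{for all }p\in B.$$
Then $tH(B')/H(B)$ lies in $[e^{-\e},e^{\e}]$, so $w_B(p)/w_{B'}(p')$ lies in
$[e^{-2\e},e^{2\e}]$. Hence
$$\sum_{p\in B}|w_B(p)-w_{B'}(p')|\le e^{2\e}-1.$$
Moreover, for each $p\in B$, \eqref{eq_Delta} gives
$$\limsup_{x\to\infty}\|\tau_{a(p')}\nu_{tx/p'}-\tau_{a(p)}\nu_{x/p}\|
=\Delta(tp/p')\le2\e.$$
Now apply \eqref{eq_dilates} to $\nu_x$ with the set $B$ and to $\nu_{tx}$ with
the set $B'$, and compare the two sums term by term. We obtain
$\Delta(t)\le\e+\e+(e^{2\e}-1)+2\e$. Letting $\e\to0$ completes the proof.
\end{proof}

\subsection{Averages over $\CP_0$-free numbers}

Thin sets of primes are removed by a classical convolution argument, in the
manner of Wintner's mean value theorem; compare \cite[Section 3.2]{CKT}. Given
$\CP_0\subseteq\P$, define $n^*$ as in Section~\ref{sec_classes}, and let $\CD$
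be the set of positive integers with no prime factor outside $\CP_0$.

\begin{Lemma}\label{lem_thin}
Let $\CP_0$ be thin, and let $f$ be a bounded function from $\N$ to a Banach
space. If $L_d=\lim_{N\to\infty}\frac1N\sum_{n\le N}f(dn^*)$ exists for every
$d\in\CD$, then
$$\lim_{N\to\infty}\frac1N\sum_{n\le N}f(n)
=\prod_{p\in\CP_0}\Big(1-\frac1p\Big)\sum_{d\in\CD}\frac{L_d}{d}.$$
\end{Lemma}

\begin{proof}
Each positive integer is uniquely a product $dq$ with $d\in\CD$ and $q=q^*$.
The indicator of the condition $q=q^*$ is $\sum_{b\in\CD,\,b\mid q}\mob(b)$.
Writing $q=bn$ and using $(bn)^*=n^*$, we get
$$\frac1N\sum_{n\le N}f(n)
=\sum_{d,b\in\CD}\frac{\mob(b)}{db}\cdot\frac{db}{N}\sum_{n\le N/(db)}f(dn^*).$$
Since $\sum_{d\in\CD}1/d=\prod_{p\in\CP_0}(1-1/p)^{-1}<\infty$, dominated
convergence allows us to take the limit term by term.
\end{proof}

\section{Convergence of multiple averages}

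\subsection{Simplifying the average in Theorem~\ref{thm_main}}

We reduce Theorem~\ref{thm_main} to the following statement, which involves no
arithmetic.

\begin{Theorem}\label{thm_weighted}
Let $\ell\ge0$, and let $T_1,\ldots,T_\ell$ be commuting $\Z^m$-actions by
homeomorphisms of a compact metric space $X$, all preserving a finite Borel
measure $\mu$. Let $F_1,\ldots,F_\ell\colon X\to[-1,1]$ be continuous. Let
$c_k\colon\Z^m\to\R$ be an asymptotically invariant sequence of finitely
supported functions with $\|c_k\|\le1$ and $\sum_gc_k(g)=0$. Then
$$\lim_{k\to\infty}\ \sum_{g\in\Z^m}c_k(g)\prod_{i=1}^\ell T_i^gF_i=0
\qquad\text{in }L^2(\mu).$$
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main} assuming
Theorem~\ref{thm_weighted}]
We work in the setting of Lemma~\ref{lem_model}, with $\CP_0$, $a$ and $T_i$ as
in Section~\ref{sec_classes}. Let $f(n)=\prod_{i=1}^\ell S_{i,n}F_i$. For
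$d\in\CD$, \eqref{eq_representation} gives
\begin{equation}\label{eq_weighted_form}
\frac1N\sum_{n\le N}f(dn^*)
=\sum_{g\in\Z^m}\nu_N(g)\prod_{i=1}^\ell T_i^g(S_{i,d}F_i).
\end{equation}
By Proposition~\ref{prop_invariance} with $v=e_1,\ldots,e_m$, the probability
measures $\nu_N$ are asymptotically invariant. So for any sequences of integers
$N_k,M_k\to\infty$, Theorem~\ref{thm_weighted} applies to the weights
$c_k=\frac12(\nu_{N_k}-\nu_{M_k})$ and the functions $S_{i,d}F_i$. It follows
that \eqref{eq_weighted_form} is a Cauchy sequence in $L^2(\mu)$ for every
$d\in\CD$. By Lemma~\ref{lem_thin}, the averages \eqref{eq_main} converge.
\end{proof}

\subsection{The proof of Theorem~\ref{thm_weighted}}

We use induction on $\ell$. For $\ell=0$ the product is empty and the sum is
$\sum_gc_k(g)=0$. Let $\ell\ge1$, and assume the theorem for $\ell-1$ actions
on any space.

\smallskip
\noindent\textbf{Dual functions.} On the real Hilbert space $L^2(\mu)$,
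consider the operators $A_k$ and their adjoints,
$$A_kF=\sum_gc_k(g)\,T_1^gF\prod_{i=2}^\ell T_i^gF_i,\qquad
A_k^*u=\sum_gc_k(g)\,T_1^{-g}u\prod_{i=2}^\ell T_1^{-g}T_i^gF_i.$$
Put $u_k=A_kF_1$ and $D_k=A_k^*u_k$. Both functions are bounded by $1$. We have
to show that $\|u_k\|_2\to0$, so suppose that this fails. The hypotheses on
$(c_k)$ pass to subsequences. We may therefore assume that $\|u_k\|_2\ge\e>0$
for all $k$, and that $D_k$ converges weakly in $L^2(\mu)$ to some $D$. Since
$\langle F_1,D_k\rangle=\|u_k\|_2^2\ge\e^2$, we have $D\ne0$.

\smallskip
\noindent\textbf{The self-joining.} Define maps $\phi_g\colon X\to X^\ell$ and
measures $\lambda_k$ on $X^\ell$ by
$$\phi_g(x)=(x,\,T_1^{-g}T_2^gx,\,\ldots,\,T_1^{-g}T_\ell^gx),\qquad
\lambda_k=\sum_g|c_k(g)|\,(\phi_g)_*\mu.$$
Let $\wt T_i=T_i\times\cdots\times T_i$ be the diagonal actions on $X^\ell$.
Commutativity gives $\wt T_i^h\circ\phi_g=\phi_g\circ T_i^h$, so each
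$\lambda_k$ is invariant under all the $\wt T_i$. It has mass at most $\mu(X)$.
After passing to a further subsequence, $\lambda_k$ converges weak-$*$ to a
finite measure $\lambda$, which is again invariant. For $2\le i\le\ell$ let
$\wt F_i(x_1,\ldots,x_\ell)=F_i(x_1)F_i(x_i)$, and set
$$W_j=\sum_hc_j(h)\prod_{i=2}^\ell\wt T_i^h\wt F_i\in C(X^\ell).$$
The induction hypothesis, applied to
$(X^\ell,\lambda,\wt T_2,\ldots,\wt T_\ell)$, shows that $W_j\to0$ in
$L^2(\lambda)$. In particular,
\begin{equation}\label{eq_induction}
\lim_{j\to\infty}\int|W_j|\,d\lambda=0.
\end{equation}

\smallskip
\noindent\textbf{Reduction.} Fix $h\in\Z^m$. Substituting $g+h$ for $g$ in the
sum that defines $D_k$, we find that
$$T_1^hD_k=\sum_gc_k(g+h)\,T_1^{-g}u_k
\prod_{i=2}^\ell T_i^h\big(T_1^{-g}T_i^gF_i\big).$$
Replacing $c_k(g+h)$ by $c_k(g)$ changes the right-hand side by at most
$\|\tau_{-h}c_k-c_k\|$ at every point, and this tends to $0$ as $k\to\infty$.
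Now fix $j$, multiply by $c_j(h)\prod_{i=2}^\ell T_i^hF_i$, and sum over the
finite support of $c_j$. Because
$$T_i^hF_i\cdot T_i^h\big(T_1^{-g}T_i^gF_i\big)=(\wt T_i^h\wt F_i)\circ\phi_g,$$
the result is
$$A_jD_k=\sum_gc_k(g)\,T_1^{-g}u_k\cdot(W_j\circ\phi_g)+\oh_{k\to\infty}(1),$$
with an error that is uniform on $X$. As $|u_j|,|u_k|\le1$, this yields
$$|\langle D_j,D_k\rangle|=|\langle u_j,A_jD_k\rangle|
\le\int|W_j|\,d\lambda_k+\oh_{k\to\infty}(1).$$
Letting $k\to\infty$, we get $|\langle D_j,D\rangle|\le\int|W_j|\,d\lambda$.
Letting $j\to\infty$ and using \eqref{eq_induction}, we get
$\langle D,D\rangle=0$, which contradicts $D\ne0$. This proves
Theorem~\ref{thm_weighted}, and with it Theorem~\ref{thm_main}.\qed

\subsection{Two further consequences}

The following remarks are not part of the proof of Theorem~\ref{thm_main}.

\begin{Remark}\label{rem_limit}
The argument also expresses the limit through ordinary $\Z^m$-averages. Apply
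Theorem~\ref{thm_weighted} with $2c_k$ equal to the difference between $\nu_k$
and the uniform probability measure on $[k]^m$. Together with
Lemma~\ref{lem_thin}, this shows that the limit of \eqref{eq_main} is
$$\prod_{p\in\CP_0}\Big(1-\frac1p\Big)\sum_{d\in\CD}\frac1d\,
\lim_{k\to\infty}\E_{g\in[k]^m}\prod_{i=1}^\ell T_i^g(S_{i,d}F_i).$$
No inverses appear here, so the proof of Lemma~\ref{lem_model} carries this
formula over to every system covered by Theorem~\ref{thm_main}.
\end{Remark}

\begin{Remark}\label{rem_nilpotent}
Suppose that $S_1,\ldots,S_\ell$ are invertible finitely generated actions that
generate a nilpotent group. Then \eqref{eq_main} still converges in $L^2(\mu)$,
as predicted in \cite[Conjecture 1.3]{CKT}. To see this, note that
\eqref{eq_weighted_form} only requires the maps within each $S_i$ to commute.
In place of Theorem~\ref{thm_weighted} we quote a case of
\cite[Theorem 1.1]{ZK}: if $T_1,\ldots,T_\ell$ are homomorphisms from $\Z^m$ to
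a nilpotent group of measure-preserving maps and $G_i\in L^\infty(\mu)$, then
the averages of $\Phi(g)=\prod_iT_i^gG_i$ along every F\o lner sequence
converge in $L^2(\mu)$ to one and the same limit $L$. Taking translated cubes
as F\o lner sets, we obtain
$$\lim_{K\to\infty}\ \sup_{g\in\Z^m}
\big\|\E_{h\in[K]^m}\Phi(g+h)-L\big\|_2=0.$$
For fixed $K$, Proposition~\ref{prop_invariance} gives
$$\sum_g\nu_N(g)\Phi(g)
=\sum_g\nu_N(g)\,\E_{h\in[K]^m}\Phi(g+h)+\oh_{N\to\infty}(1).$$
Hence $\sum_g\nu_N(g)\Phi(g)\to L$. We take $G_i=S_{i,d}F_i$ and conclude by
Lemma~\ref{lem_thin}.
\end{Remark}

\end{document}
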